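\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{MainThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{exmp}[Thm]{Example}
\newtheorem{prob}[Thm]{Problem}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cH}{\overline{\mathcal{H}}}
\newcommand{\cHp}{\overline{\mathcal{H}'}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title[Uniform morphisms of pseudogroups]{Uniform morphisms between complete Riemannian pseudogroups}
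\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Alvarez L\'opez and Masa stated that three properties hold for all morphisms between complete Riemannian pseudogroups: completeness, existence of a closure, and $C^{0,\infty}$ regularity. We show that this is false: an explicit map $\R^2\to\C$ generates a morphism with none of them. We then give a short proof of a corrected theorem. The first two properties are equivalent, and they imply the third. All three hold if the source is closed, is compactly generated or has dense orbits, and for the morphisms induced by foliated maps between transversely complete Riemannian foliations. For an arbitrary morphism, they hold on a dense open saturated set and on each orbit closure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{s:intro}

A \emph{morphism} of pseudogroups $\Phi:\HH\to\HH'$, as defined by \'Alvarez L\'opez and Masa \cite{AM}, is a family of continuous local maps $\phi$ that are equivariant germ by germ: given $h\in\HH$ and a point $x$, there is some $h'\in\HH'$ with $\phi\circ h=h'\circ\phi$ on a neighborhood of $x$. Roughly, $\Phi$ is \emph{complete} if this neighborhood can be chosen independently of $h$. Suppose that $\HH$ and $\HH'$ are complete pseudogroups of local isometries, so that they have closures \cite{H88}. Then $\Phi$ \emph{has a closure} if it extends to a morphism between these closures, and it is of \emph{class $C^{0,\infty}$} if its maps have derivatives of all orders along the orbit closures, continuous on the ambient manifold.

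The main theorem of \cite{AM} (Theorem~1, restated as Theorem~16.1; we use the numbering of the arXiv version) asserts that these three properties always hold. That statement cannot be proved at full strength, because each of its three parts is false.

\begin{MainThm}\label{mt:false}
There is a morphism between complete Riemannian pseudogroups which is not complete, has no closure, and is not of class $C^{0,\infty}$.
\end{MainThm}

The morphism is generated by the map
\[
\phi:\R^2\to\C\;,\qquad \phi(s,t)=\sum_{n\ge1}b_n(t)\,e^{2\pi i\,2^ns}\;,
\]
where the $b_n$ are bump functions with disjoint supports accumulating at $0$. The pseudogroups are generated by the dyadic translations of $s$ and by the rotations of $\C$. The verification, in Example~\ref{ex:dyadic}, needs only the definitions. Remark~\ref{r:error} locates the faulty step of \cite{AM}.

What can fail is a single local condition, which we call \emph{uniformity} (Definition~\ref{d:uniform}): the equivariance equation should be solvable on one fixed ball for all transformations close to the identity. The corrected theorem reads as follows.

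\begin{MainThm}\label{mt:main}
For a morphism between complete Riemannian pseudogroups, completeness, the existence of a closure, and uniformity are equivalent. They imply that the morphism is of class $C^{0,\infty}$.
\end{MainThm}

The last implication has no converse (Example~\ref{ex:variants}). Uniformity is easy to verify in the usual situations, and there we recover the whole conclusion of \cite{AM}.

\begin{MainThm}\label{mt:cases}
Let $\Phi:\HH\to\HH'$ be a morphism between complete Riemannian pseudogroups. All the properties in Theorem~\ref{mt:main} hold in each of these cases:
\begin{itemize}
\item[(i)] $\HH$ is closed;
\item[(ii)] $\HH$ is compactly generated;
\item[(iii)] the orbits of $\HH$ are dense, or the maps of $\Phi$ are open;
\item[(iv)] $\Phi$ is induced by a Haefliger morphism between the groupoids of germs;
\item[(v)] $\Phi$ is induced by a continuous foliated map between transversely complete Riemannian foliations.
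\end{itemize}
\end{MainThm}

With no additional hypothesis, the following remains true.

\begin{MainThm}\label{mt:generic}
For every morphism between complete Riemannian pseudogroups, the properties in Theorem~\ref{mt:main} hold for its restriction to some dense open saturated set, and for its restriction to each orbit closure. In particular, its maps are $C^\infty$ on each orbit closure.
\end{MainThm}

Case~(v) covers the morphisms that occur in the applications to foliations in \cite{AM}. We do not examine the remaining steps of those applications.

The argument of \cite{AM} passes through a chain of twenty-seven lemmas and corollaries (Section~17 there). It constructs homomorphisms of local Lie groups, first over each orbit closure and then over a neighborhood, and it relies on a pseudogroup version of Molino's theory. According to \cite{AM}, a shorter outline for dense orbits appears in \cite{AM06}. Here no such homomorphism is constructed, and Molino's theory is not needed. The equivalences of Theorem~\ref{mt:main} come from compactness and Baire's theorem, and the regularity comes from a rescaling of one flow at a time. The only results on pseudogroups that we quote are the theorems of Haefliger \cite{H88} and Salem \cite{Salem}, which do not involve morphisms and are needed to state the problem.

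Several ideas are borrowed. Uniformity is essentially property~(ii) of \cite[Proposition~16.2]{AM}, and closure and completeness are also deduced from it by density and compactness in \cite[Section~16]{AM}. The function $m$ of Section~\ref{s:uniform} is a variant of the dimension of the spaces $E(y)$ of \cite[Section~17]{AM}. The rescaling in Proposition~\ref{p:related} is the one in the von Neumann--Cartan proof of the closed subgroup theorem, and Baire's theorem is used as in Banach's automatic continuity arguments. The counterexample is related to the non-Riemannian one in \cite[Example~30.4]{AM}, and to the orbifold map of \cite[Example~25]{IKZ}, which obeys different equivariance laws on a sequence of shrinking annuli.

Sections~\ref{s:morphisms}--\ref{s:uniform} contain the definitions and auxiliary lemmas. Theorem~\ref{mt:main} is proved in Section~\ref{s:main}, and Theorems~\ref{mt:cases} and~\ref{mt:generic} in Section~\ref{s:cases}. Section~\ref{s:examples} contains the examples, and Section~\ref{s:problems} two questions.

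\section{Morphisms and completeness}\label{s:morphisms}

Composites are written by juxtaposition, and ``near $x$'' means ``on some neighborhood of $x$''. An equality of maps ``on $U$'' includes the assertion that both sides are defined on $U$.

Let $\HH$ and $\HH'$ be pseudogroups acting on spaces $T$ and $T'$. Consider the following condition on a family $\Phi$ of continuous maps from open subsets of $T$ to $T'$, whose domains cover $T$:
\begin{itemize}
\item[$(*)$] If $\phi,\psi\in\Phi$, $h\in\HH$ and $x\in\dom\phi\cap\dom(\psi h)$, then $\psi h=h'\phi$ near $x$ for some $h'\in\HH'$.
\end{itemize}
A \emph{morphism} $\HH\to\HH'$ is a maximal family satisfying $(*)$; this is a rewording of \cite[Definition~2.1]{AM}. Any family $\Phi$ satisfying $(*)$ lies in a unique morphism, said to be \emph{generated} by $\Phi$. It consists of the maps that are locally of the form $h'\phi$, with $h'\in\HH'$ and $\phi\in\Phi$, and it is stable under composition with $\HH$ and $\HH'$.

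Open sets $U,V\subset T$ form a \emph{completeness pair} if each germ of $\HH$ with source in $U$ and target in $V$ is a germ of some $h\in\HH$ with domain $U$. The pseudogroup $\HH$ is \emph{complete} if any two points have neighborhoods that form such a pair \cite{H88}.

\begin{Def}[{\cite[Definition~7.1]{AM}}]\label{d:complete}
A morphism $\Phi$ is \emph{complete} if, for all $\phi,\psi\in\Phi$, any points $x\in\dom\phi$ and $y\in\dom\psi$ have open neighborhoods $U\subset\dom\phi$ and $V\subset\dom\psi$ with this property: each germ of $\HH$ with source in $U$ and target in $V$ is a germ of some $h\in\HH$ such that $\psi h=h'\phi$ on $U$ for some $h'\in\HH'$.
\end{Def}

\section{Complete Riemannian pseudogroups}\label{s:Riem}

From now on, $\HH$ and $\HH'$ are complete and \emph{Riemannian}; that is, they consist of local isometries of Riemannian manifolds $T$ and $T'$. A \emph{ball around $x$} is an open ball $B(x,r)$ with $r$ smaller than the injectivity radius at $x$. A local isometry $h$ defined on such a ball is given by
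\begin{equation}\label{e:exp}
h=\exp_{h(x)}\circ\,h_{*}\circ\exp_x^{-1}\;.
\end{equation}
So two local isometries with the same $1$-jet at $x$ agree on any connected set that contains $x$ and lies in both domains. We use this fact without further mention.

\begin{Thm}[{Haefliger \cite[Proposition~3.1]{H88}}]\label{t:Haefliger}
There is a unique Riemannian pseudogroup $\cH$ on $T$ whose set of $1$-jets is the closure of the set of $1$-jets of $\HH$. It is complete, and its orbits are the closures of the orbits of $\HH$.
\end{Thm}

We call $\HH$ \emph{closed} if $\HH=\cH$. A morphism $\HH\to\HH'$ \emph{has a closure} if it generates a morphism $\cH\to\cHp$; that is, if it satisfies $(*)$ for these larger pseudogroups.

Let $J_x$ be the space of germs of $\cH$ with source $x$, with the topology of their $1$-jets, and let $1_x$ be the germ of the identity. Define $J'_{x'}$ likewise for $\cHp$.

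\begin{Lem}\label{l:J}
For $x\in T$, we have:
\begin{itemize}
\item[(i)] If $C\subset T$ is compact, then so is $\{g\in J_x\mid g(x)\in C\}$. In particular, $J_x$ is locally compact.
\item[(ii)] All germs in this set extend to maps of $\cH$ on a common ball around $x$. The extension depends continuously on the germ in the $C^1$ topology, and it belongs to $\HH$ if the germ does.
\item[(iii)] The germs of $\HH$ are dense in $J_x$.
\end{itemize}
\end{Lem}

\begin{proof}
The set in (i) is closed in the compact space of linear isometries from the tangent space at $x$ to the tangent spaces at points of $C$. For (ii), cover $\{x\}\times C$ by finitely many products of sets forming completeness pairs of both $\HH$ and $\cH$, and use \eqref{e:exp}. For (iii), write the jet of $g\in J_x$ as a limit of jets of maps $h_n\in\HH$ at points $x_n\to x$. By completeness, we can assume that the $h_n$ are defined on a fixed ball around $x$. Then \eqref{e:exp}, applied at $x_n$, shows that their jets at $x$ have the same limit.
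\end{proof}

A germ and its extension to a ball will be denoted by the same letter. The local flow of a vector field $\xi$ will be denoted by $e^{t\xi}$.

\begin{Thm}[{Salem \cite{Salem}}]\label{t:Salem}
Each $x\in T$ has an open neighborhood $W$ with a finite dimensional Lie algebra $\fg$ of Killing fields on $W$, whose local flows belong to $\cH$, such that the germs of $e^\xi$, for $\xi$ in any small neighborhood of $0$ in $\fg$, form a neighborhood of $1_x$ in $J_x$. The orbits of $\cH$ are submanifolds, with tangent space $\fg(y)=\{\xi(y)\mid\xi\in\fg\}$ at $y\in W$.
\end{Thm}

If $\fg=\fm\oplus\fk$ as a vector space, then the germs of $e^\mu e^\kappa$, for small $\mu\in\fm$ and $\kappa\in\fk$, also form a neighborhood of $1_x$. This follows as for Lie groups, from the Campbell--Hausdorff formula and the inverse function theorem.

\section{Derivatives along the orbit closures}\label{s:derivatives}

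Let $\FF$ be the singular foliation of $T$ by the connected components of the orbit closures. A morphism is of \emph{class $C^{0,\infty}$} if each of its maps $\phi$ is $C^\infty$ on the leaves of $\FF$, and the functions $X_1\cdots X_r(u\circ\phi)$ are continuous for all local $C^\infty$ functions $u$ on $T'$ and all local $C^\infty$ vector fields $X_i$ tangent to the leaves. This is \cite[Definition~8.1]{AM}, with the higher derivatives written as iterated ones.

We show that it suffices to take the $X_i$ in $\fg$. This is obvious where the leaves have constant dimension, but in general $\fg$ does not generate the module of tangent fields (Example~\ref{ex:SU2}).

\begin{Lem}\label{l:bounded}
Let $\fg$ be any finite dimensional Lie algebra of Killing fields on a Riemannian manifold $W$, and let $y_n\to x$ in $W$. Let $X_n$ be a $C^1$-bounded sequence of vector fields on a neighborhood of $x$, with $X_n(y)\in\fg(y)$ for all $y$. Then, along a subsequence, $X_n(y_n)=\xi_n(y_n)$ for some bounded sequence $\xi_n\in\fg$.
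\end{Lem}

\begin{proof}
We use induction on $\dim W$, the case of dimension zero being trivial. Write $\fg=\fm\oplus\fk$, where $\fk$ consists of the fields vanishing at $x$. In normal coordinates at $x$, the fields of $\fk$ are linear and skew-symmetric. They preserve $\fg(x)$, and hence $E=\fg(x)^\perp$. Let $\Sigma$ be a small ball around the origin of $E$.

The map $(\mu,s)\mapsto e^\mu(s)$, from $\fm\times\Sigma$ to $W$, is a local diffeomorphism at $(0,x)$. Pulling $X_n$ back by suitable maps $e^{\mu_n}$ with $\mu_n\to0$, which preserve $\fg$, we can thus assume that $y_n\in\Sigma$. At $s\in\Sigma$, there is a unique decomposition
\[
X_n(s)=\mu_{n,s}(s)+Y_n(s)\;,\qquad \mu_{n,s}\in\fm\;,\quad Y_n(s)\in E\;.
\]
The $\mu_{n,s}$ are bounded, and the fields $Y_n$ are $C^1$-bounded on $\Sigma$. Since $\fk(s)\subset E$, we have $Y_n(s)\in\fk(s)$; in particular, $Y_n(x)=0$. This settles the case where $y_n=x$ infinitely often.

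Otherwise, write $y_n=r_nv_n$ with $r_n>0$ and $|v_n|=1$, and assume that $v_n$ converges. On the unit sphere of $E$, the fields $Z_n(v)=Y_n(r_nv)/r_n$ are $C^1$-bounded and satisfy $Z_n(v)\in\fk(v)$. By induction, $Z_n(v_n)=\kappa_n(v_n)$ along a subsequence, with $\kappa_n\in\fk$ bounded. Take $\xi_n=\mu_{n,y_n}+\kappa_n$.
\end{proof}

\begin{Cor}\label{c:derivatives}
With the notation of Theorem~\ref{t:Salem}, let $U\subset W$ be open. Let $\mathcal A$ be the space of functions $v$ on $U$ that are $C^\infty$ on the leaves, with $\xi_1\cdots\xi_rv$ continuous for all $r\ge0$ and $\xi_i\in\fg$. Then $X\mathcal A\subset\mathcal A$ for every $C^\infty$ vector field $X$ on $U$ tangent to the leaves.
\end{Cor}

\begin{proof}
Let $v\in\mathcal A$ and $y_n\to y$ in $U$. By Lemma~\ref{l:bounded}, along a subsequence, $X(y_n)=\xi_n(y_n)$ with $\xi_n\to\xi$ in $\fg$. Then $X(y)=\xi(y)$, and
\[
Xv(y_n)=\xi_nv(y_n)\to\xi v(y)=Xv(y)\;.
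\]
Hence $Xv$ is continuous. By the rule $\xi X=X\xi+[\xi,X]$, each $\xi_1\cdots\xi_rXv$ is a finite sum of terms $Yw$, with $Y$ tangent to the leaves and $w\in\mathcal A$. So it is continuous too.
\end{proof}

\section{Uniform morphisms}\label{s:uniform}

Fix a morphism $\Phi:\HH\to\HH'$. For maps $\alpha$ and $\beta$ with values in $T'$, write $\alpha\sim_U\beta$ if $\alpha=g'\beta$ on $U$ for some $g'\in\cHp$. This is an equivalence relation on the maps defined on $U$. It implies $\alpha g\sim_V\beta g$ whenever $g(V)\subset U$.

\begin{Def}\label{d:uniform}
$\Phi$ is \emph{uniform at $x$} if there are $\phi\in\Phi$ and a ball $U$ around $x$ such that $\phi g\sim_U\phi$ for all $g$ in some neighborhood of $1_x$ in $J_x$. It is \emph{uniform} if this holds at every point.
\end{Def}

\begin{Rem}\label{r:uniform}
The condition then holds, on a smaller ball, for every $\psi\in\Phi$ defined at $x$. Indeed, shrink $U$ so that $\psi\sim_U\phi$, and let $V$ be a ball of smaller radius. For $g$ close to $1_x$, we have $g(V)\subset U$, and so $\psi g\sim_V\phi g\sim_V\phi\sim_V\psi$. Moreover, if $h\in\HH$ and $h(y)=x$, then $\Phi$ is uniform at $y$, because $(\phi h)g=\phi(hgh^{-1})h$ for $g$ close to $1_y$.
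\end{Rem}

The following notation is used whenever $\phi\in\Phi$ and $x\in\dom\phi$ are given. Let $x'=\phi(x)$, let $C'$ be a compact neighborhood of $x'$, and let $K'\subset J'_{x'}$ be the compact set of germs with target in $C'$. Let $B'$ be a ball around $x'$ to which they all extend. Then choose a compact neighborhood $K$ of $1_x$ in $J_x$ and a ball $B$ around $x$ so that, for all $g\in K$, the map $\phi g$ is defined on $B$ and has values in $B'\cap C'$. Both balls can be taken as small as desired. For each ball $U\subset B$ around $x$, set
\begin{align*}
R(U)&=\{(g,g')\in K\times K'\mid \phi g=g'\phi\ \text{on}\ U\}\;,\\
S(U)&=\{g\in K\mid\phi g\sim_U\phi\}\;.
\end{align*}

\begin{Lem}\label{l:compact}
$R(U)$ is compact, and $S(U)$ is its projection to $K$. Hence $S(U)$ is closed, and $\Phi$ is uniform at $x$ if some $S(U)$ contains all germs of $\HH$ close to $1_x$.
\end{Lem}

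\begin{proof}
$R(U)$ is closed in $K\times K'$ because $\phi$ is continuous. If $\phi g=g'\phi$ on $U$ with $g\in K$ and $g'\in\cHp$, then the germ of $g'$ at $x'$ lies in $K'$, and its extension to $B'$ agrees with $g'$ on the connected set $\phi(U)$. The last assertion follows from Lemma~\ref{l:J}-(iii).
\end{proof}

Let $m(x)$ be the least dimension of a totally geodesic submanifold of $T'$ that contains the image by $\phi$ of some neighborhood of $x$. By $(*)$, this does not depend on $\phi$, and the function $m$ is $\HH$-invariant. Clearly, $m\le m(x)$ near $x$.

\begin{Lem}\label{l:rigid}
Let $\phi\in\Phi$, $x\in\dom\phi$, and let $V'$ be an open neighborhood of $\phi(x)$. Every small enough ball $U$ around $x$ has the following property. If $g'_1,g'_2\in\cHp$ are defined on $V'$, and $g'_1\phi=g'_2\phi$ near some $y\in U$ with $m(y)=m(x)$, then $g'_1\phi=g'_2\phi$ on $U$.
\end{Lem}

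\begin{proof}
For small $U$, there is a connected totally geodesic submanifold $N\subset V'$ of dimension $m(x)$ that contains $\phi(U)$. Let $Z$ be the closed subset of $N$ where $g'_1=g'_2$. By \eqref{e:exp}, around each $p\in Z$, this set is the image by $\exp_p$ of a neighborhood of $0$ in a linear subspace. So its components are totally geodesic submanifolds. The component through $\phi(y)$ contains the image of a neighborhood of $y$, and thus has dimension at least $m(y)=\dim N$. It is therefore open and closed in $N$, and $Z=N$.
\end{proof}

\section{Completeness, closure and regularity}\label{s:main}

Theorem~\ref{mt:main} will be deduced from two propositions. The first one spreads uniformity from the identity to any compact set of germs.

\begin{Prop}\label{p:spread}
Suppose that $\Phi$ is uniform. Let $\phi,\psi\in\Phi$, $x\in\dom\phi$, and let $C\subset\dom\psi$ be compact. There is a ball $U$ around $x$ such that $\psi g\sim_U\phi$ for all $g\in J_x$ with $g(x)\in C$.
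\end{Prop}

\begin{proof}
By Lemma~\ref{l:J}-(i), it is enough to find a ball that works for all $g$ close to a given $g_0\in J_x$ with $z=g_0(x)\in C$. Take a ball $V$ around $z$ and a neighborhood $O$ of $1_z$ such that $\psi k\sim_V\psi$ for $k\in O$. By Lemma~\ref{l:J}-(ii), there are a neighborhood $P$ of $g_0$ and a ball $U_0$ around $x$ such that, for all $g,h\in P$, we have $z\in h(U_0)\subset V$, and the germ $k$ of $gh^{-1}$ at $z$ lies in $O$. Then $g=kh$ on $U_0$.

Now fix $h\in P$ to be a germ of $\HH$. By $(*)$, $\psi h\sim_U\phi$ for some ball $U\subset U_0$ around $x$. For every $g\in P$, we get $\psi g=\psi kh\sim_U\psi h\sim_U\phi$.
\end{proof}

The second one turns uniformity into a differential equation. Given $\phi$ and $x$, let $(W,\fg)$ and $(W',\fg')$ be provided by Theorem~\ref{t:Salem} at $x$ and $x'$. We use the notation of Section~\ref{s:uniform}, with $\overline B\subset W$ and $\overline{B'}\subset W'$.

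\begin{Prop}\label{p:related}
Suppose that $S(U)$ is a neighborhood of $1_x$. For each $\xi\in\fg$, there is some $\xi'\in\fg'$ such that $\phi$ maps the integral curves of $\xi$ in $U$ to integral curves of $\xi'$, preserving the parameter.
\end{Prop}

\begin{proof}
Fix a norm on $\fg'$, and write $\fg'=\fm\oplus\fk$, where $\fk$ consists of the fields vanishing on $\phi(U)$. For large $n$, there is some $g'_n$ with $(e^{\xi/n},g'_n)\in R(U)$. Along a subsequence, $g'_n\to k$ with $(1_x,k)\in R(U)$. So $k$ fixes every point of $\phi(U)$; in particular, it fixes $x'$ and preserves $B'$. Since $g'_nk^{-1}\to1_{x'}$, we can write $g'_nk^{-1}=e^{\mu_n}e^{\kappa_n}$ on $B'$, where $\mu_n\in\fm$ and $\kappa_n\in\fk$ tend to $0$. Both $k$ and $e^{\kappa_n}$ fix the points of $\phi(U)$, and hence
\begin{equation}\label{e:step}
\phi\,e^{\xi/n}=e^{\mu_n}\phi\quad\text{on}\ U\;.
\end{equation}

Let $\delta_n=1/n+|\mu_n|$. Along a further subsequence, $(1/n,\mu_n)/\delta_n$ converges to some $(a,\mu)\in[0,1]\times\fm$ with $a+|\mu|=1$. Given $y\in U$ and a small $t\in\R$, iterate \eqref{e:step} forwards or backwards to get
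\[
\phi\bigl(e^{j_n\xi/n}(y)\bigr)=e^{j_n\mu_n}(\phi(y))\;,\qquad j_n=\lfloor t/\delta_n\rfloor\;.
\]
The intermediate points stay in $U$ for large $n$, since $|j_n|/n\le|t|+1/n$. In the limit,
\[
\phi\bigl(e^{ta\xi}(y)\bigr)=e^{t\mu}(\phi(y))\;.
\]
If $a=0$, this says that $\mu$ vanishes on $\phi(U)$, which is impossible for a unit vector of $\fm$. So $a>0$, and we take $\xi'=\mu/a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:main}]
\emph{A complete morphism is uniform.} Apply Definition~\ref{d:complete} with $\psi=\phi$ and $y=x$, and then Lemma~\ref{l:compact}.

\smallskip
\emph{A morphism with a closure is uniform.} Let $U_n\subset B$ be balls shrinking to $x$. By $(*)$ for the closures, the closed sets $S(U_n)$ cover $K$. By Baire's theorem, one of them, say $S(U)$, is a neighborhood in $J_x$ of some $g_0$. Let $V$ be a ball around $x$ of smaller radius than $U$. For $g$ close to $1_x$, we have $g(V)\subset U$ and $g_0g\in S(U)$. Therefore $\phi g\sim_V\phi g_0g\sim_V\phi$.

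\smallskip
\emph{A uniform morphism has a closure.} When $C$ is a point, Proposition~\ref{p:spread} gives $(*)$ for the closures.

\smallskip
\emph{A uniform morphism is complete.} Let $\phi$, $\psi$, $x$ and $y$ be as in Definition~\ref{d:complete}. Choose $r$ so small that $B(x,r)$ and $V=B(y,r)$ form a completeness pair of $\HH$, and $C=\overline{B(y,2r)}$ is a compact subset of $\dom\psi$. Let $V'$ be a ball around $\phi(x)$ given by Lemma~\ref{l:J}-(ii) for $\HH'$ and the compact set $\psi(C)$. Take a ball $U\subset B(x,r)$ around $x$, with $\phi(U)\subset V'$, that satisfies Proposition~\ref{p:spread} and Lemma~\ref{l:rigid}.

Any germ of $\HH$ from $U$ to $V$ extends to some $h\in\HH$ on $B(x,r)$, and $h(x)\in C$. So $\psi h=g'\phi$ on $U$ for some $g'\in\cHp$. By $(*)$, we also have $\psi h=h'\phi$ near $x$ for some $h'\in\HH'$. Since $\phi(U)$ is connected, we can replace $g'$ and $h'$ by the extensions to $V'$ of their germs at $\phi(x)$. They satisfy $h'\phi=g'\phi$ near $x$, and Lemma~\ref{l:rigid} gives $h'\phi=g'\phi=\psi h$ on $U$.

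\smallskip
\emph{A uniform morphism is of class $C^{0,\infty}$.} Given $\phi$ and $x$, apply Proposition~\ref{p:related} to a basis $\xi_1,\dots,\xi_d$ of $\fg$. For $y\in U$ and small $t_1,\dots,t_d$,
\[
\phi\bigl(e^{t_1\xi_1}\cdots e^{t_d\xi_d}(y)\bigr)=e^{t_1\xi'_1}\cdots e^{t_d\xi'_d}(\phi(y))\;.
\]
As a function of $(t_1,\dots,t_d)$, the argument of $\phi$ is a submersion to the leaf through $y$, and the right hand side is $C^\infty$. So $\phi$ is $C^\infty$ on the leaves in $U$. Moreover $\xi_i(u\circ\phi)=(\xi'_iu)\circ\phi$ for every local $C^\infty$ function $u$. By iteration, all derivatives of $u\circ\phi$ along fields of $\fg$ are continuous, and Corollary~\ref{c:derivatives} finishes the proof.
\end{proof}

\section{Sufficient conditions for uniformity}\label{s:cases}

In case~(i) of Theorem~\ref{mt:cases}, $\Phi$ has a closure by definition, so Theorem~\ref{mt:main} applies. In the other cases, we verify the criterion of Lemma~\ref{l:compact}.

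\subsection{The case of compact generation}

Following \cite{H85}, $\HH$ is \emph{compactly generated} if there is a relatively compact open set $T_0$, meeting every orbit, such that $\HH|_{T_0}$ is generated by finitely many maps $h_i|_{D_i}$, where $h_i\in\HH$ and $D_i$ is open with compact closure in $\dom h_i$. We can assume that this set of generators is symmetric.

\begin{proof}[Proof of Theorem~\ref{mt:cases}-(ii)]
By Remark~\ref{r:uniform}, it suffices to consider $x\in T_0$. Cover $\overline{T_0}$ by finitely many compact sets $C_j\subset\dom\phi_j$, with $\phi_j\in\Phi$, so that $C_1\subset T_0$ is a neighborhood of $x$. By $(*)$ and Lebesgue's covering lemma, there is some $r>0$ such that
\[
y\in\overline{D_i}\cap C_j\cap h_i^{-1}(C_k)\;\Longrightarrow\;\phi_kh_i\sim_{B(y,r)}\phi_j\;.
\]
A germ $h$ of $\HH$ from $x$ to $C_1$ is the germ of a word $h_{i_n}\cdots h_{i_1}$ that passes through points $x=x_0,\dots,x_n$ of $T_0$, with $x_{l-1}\in D_{i_l}$. Choose $j_l$ with $x_l\in C_{j_l}$ and $j_0=j_n=1$. Since $h_{i_l}$ maps $B(x_{l-1},r)$ into $B(x_l,r)$, induction on $l$ gives $\phi_{j_l}h_{i_l}\cdots h_{i_1}\sim_{B(x,r)}\phi_1$. Hence $\phi_1h\sim_{B(x,r)}\phi_1$, with $r$ independent of $h$.
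\end{proof}

\subsection{The case where $m$ is locally constant}

\begin{Prop}\label{p:m}
If $m$ is constant near $x$, then $\Phi$ is uniform at $x$.
\end{Prop}

\begin{proof}
Let $U\subset B$ be a ball around $x$ where $m$ is constant, and let $h\in K$ be a germ of $\HH$. There is some $h'\in\HH'$, defined on $B'$, with $\phi h=h'\phi$ near $x$. Let $A$ be the open set of points of $U$ near which this equality holds. If $z\in\overline A\cap U$, then $\phi h=h''\phi$ near $z$ for some $h''\in\HH'$. Thus $h'\phi=h''\phi$ near points arbitrarily close to $z$, and hence near $z$ by Lemma~\ref{l:rigid}. So $A$ is also closed in $U$. Therefore $A=U$, and $h\in S(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:cases}-(iii)]
The sets $\{m\le k\}$ are open and saturated, so $m$ is constant if the orbits are dense. If the maps of $\Phi$ are open, then $m=\dim T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:generic}]
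Let $T_1$ be the open saturated set of points near which $m$ is constant. It is dense, because it contains every point where $m$ attains its minimum on a given open set. The pseudogroup $\HH|_{T_1}$ is complete, and Proposition~\ref{p:m} applies to the restriction of $\Phi$ at every point.

An orbit closure $F$ is a saturated submanifold. The restrictions to $F$ of the maps of $\HH$ generate a complete Riemannian pseudogroup, whose orbits are dense by Theorem~\ref{t:Haefliger}. So Theorem~\ref{mt:cases}-(iii) applies to the restriction of $\Phi$ to $F$.
\end{proof}

\subsection{The case of Haefliger morphisms and foliated maps}

Here the germ $h'$ in $(*)$ can be chosen continuously, and that is enough.

\begin{Lem}\label{l:lift}
Let $h\in K$, and let $U\subset B$ be a ball around $x$. Suppose that there are germs $\gamma_z$ of $\HH'$, from $\phi(z)$ to $\phi h(z)$, which depend continuously on $z\in U$ in the \'etale topology. Then $h\in S(U)$.
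\end{Lem}

\begin{proof}
Extend $\gamma_x\in K'$ to a map $h'$ on $B'$. The set of points $z$ such that $\gamma_z$ is a germ of $h'$ is open in $U$. It is also closed, because germs of isometries are determined by their $1$-jets. So it equals $U$, and $\phi h=h'\phi$ on $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:cases}-(iv)]
A Haefliger morphism \cite{H84} is a principal bundle over $T$ for the groupoid of germs of $\HH'$, with a commuting action of the germs of $\HH$. Each local section gives a map $\phi$, and a continuous homomorphism $F$ over $\phi$ from the germs of $\HH|_{\dom\phi}$ to the germs of $\HH'$. The induced morphism is generated by these maps $\phi$. For a germ $h\in K$ of $\HH$, apply Lemma~\ref{l:lift}, taking as $\gamma_z$ the image by $F$ of the germ of $h$ at $z$.
\end{proof}

A Riemannian foliation of a manifold $M$ is \emph{transversely complete} if, for some bundle-like metric, the horizontal geodesics (those orthogonal to the leaves) are complete. Its holonomy pseudogroup $\HH$ is then complete \cite{H88}. The foliation is locally given by Riemannian submersions $p$ to $T$. A geodesic that starts horizontally stays horizontal, and projects to geodesics of $T$ \cite{Reinhart}.

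Let $v(t)$ be a horizontal vector transported by holonomy along a leafwise path; that is, its local projections to $T$ are constant in $t$. Then $t\mapsto\exp v(t)$ is also a leafwise path. Indeed, for nearby values of $t$, the corresponding geodesics run through a common chain of distinguished open sets, and have the same projections in each of them.

\begin{proof}[Proof of Theorem~\ref{mt:cases}-(v)]
The morphism induced by a foliated map $f:M\to M'$ is generated by the maps $\phi$ that satisfy $\phi p=p'f$ on small open sets $D\subset M$. Let $x=p(\hat x)$ with $\hat x\in D$. Choose $r$ so that $B(\hat x,2r)\subset D$ and $U=B(x,r)\subset B$.

Let $h\in K$ be a germ of $\HH$ with $h(x)\in U$. It is the holonomy of a leafwise path $c$ from $\hat x$ to a point of $B(\hat x,r)$. For $z\in U$, let $v_z(t)$ be the transport along $c$ of the horizontal lift of $\exp_x^{-1}(z)$, and let $c_z(t)=\exp v_z(t)$. These leafwise paths depend continuously on $z$. Their end points lie in $D$ and project to $z$ and $h(z)$, by \eqref{e:exp}.

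The holonomy germ $\gamma_z$ of the leafwise path $fc_z$ thus goes from $\phi(z)$ to $\phi h(z)$. For nearby values of $z$, it is computed with the same chain of distinguished open sets of $M'$. So it is continuous in the \'etale topology, and Lemma~\ref{l:lift} applies.
\end{proof}

\section{Examples}\label{s:examples}

\begin{exmp}[Proof of Theorem~\ref{mt:false}]\label{ex:dyadic}
Let $\HH$ be the pseudogroup on $\R^2$ generated by the translations $\tau_a(s,t)=(s+a,t)$ with $a\in\Z[\frac12]$. Let $\HH'$ be the pseudogroup on $\C$ generated by all rotations around $0$. Both are complete and Riemannian, since they are generated by groups of isometries. The closure $\cH$ is generated by all $\tau_a$ with $a\in\R$, and $\HH'$ is closed.

The intervals $I_n=[\frac1{2n+1},\frac1{2n}]$, $n\ge1$, are disjoint and accumulate only at $0$. Let $b_n:\R\to[0,\frac1n]$ be a $C^\infty$ function supported in $I_n$, with $b_n(t_n)=\frac1n$ at some point $t_n$. The series
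\[
\phi(s,t)=\sum_{n\ge1}b_n(t)\,e^{2\pi i\,2^ns}
\]
converges uniformly, so $\phi$ is continuous. It vanishes outside the strips $\R\times I_n$, and
\begin{equation}\label{e:strip}
\phi\,\tau_a=e^{2\pi i\,2^na}\,\phi\quad\text{on}\ \R\times I_n\;.
\end{equation}

\emph{The map $\phi$ generates a morphism $\Phi:\HH\to\HH'$.} We check $(*)$ for $a=k/2^q$ at a point $(s,t)$. If $t\ne0$, some neighborhood of this point meets at most one strip, and \eqref{e:strip} provides the required rotation. If $t=0$, some neighborhood meets only strips with $n\ge q$, and there $\phi\tau_a=\phi$.

Now let $U$ be any disk centered at $(0,0)$. An element of $\HH'$ defined on the connected set $\phi(U)$ acts on it as a single rotation. So, by \eqref{e:strip}, if $\phi\tau_a=h'\phi$ on $U$ for some $h'\in\HH'$, then
\begin{equation}\label{e:constant}
e^{2\pi i\,2^na}\ \text{has the same value for all $n$ with}\ (0,t_n)\in U\;.
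\end{equation}

\emph{$\Phi$ is not complete.} For $a=2^{-k-1}$, the value in \eqref{e:constant} is $-1$ if $n=k$, and $1$ if $n=k+1$. So, whatever $U$ is, \eqref{e:constant} fails for arbitrarily small dyadic $a$. Thus Definition~\ref{d:complete} fails for $\psi=\phi$ and $x=y=(0,0)$.

\emph{$\Phi$ has no closure.} For $a=\frac13$, the values in \eqref{e:constant} alternate between the two primitive cube roots of unity. So $(*)$ fails for $\tau_{1/3}\in\cH$ at $(0,0)$.

\emph{$\Phi$ is not of class $C^{0,\infty}$.} The field $\partial_s$ is tangent to the orbit closures, and $|\partial_s\phi(0,t_n)|=2\pi\,2^n/n\to\infty$, while $(0,t_n)\to(0,0)$.\qed
\end{exmp}

\begin{Rem}\label{r:error}
The step of \cite{AM} that fails is Corollary~17.18. It claims that a relation $\phi g=g'\phi$ on a piece of an orbit closure, with $g$ and $g'$ in fixed small local Lie groups, implies $\phi g^r=(g')^r\phi$ there for $|r|\le1$. In Example~\ref{ex:dyadic}, on the line $t=t_n$, the relation holds for $g=\tau_{2^{-n}}$ and $g'=\operatorname{id}$, but $\phi g^{1/2}=-\phi$. The proof given there deduces $F_{y*}(A)=A'$ from $\exp F_{y*}(A)=\exp A'$, although $F_{y*}(A)$ may lie outside the ball where $\exp$ is injective.
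\end{Rem}

\begin{exmp}\label{ex:variants}
In Example~\ref{ex:dyadic}, multiply each $b_n$ by a positive constant so that the $n$th term of the series has $C^n$ norm at most $2^{-n}$. The resulting morphism is $C^\infty$, and it is still not complete.

Alternatively, keep $\phi$ and enlarge $\HH'$ to the pseudogroup of all Euclidean motions. The generated morphism is not of class $C^{0,\infty}$. Hence, in Theorem~\ref{mt:cases}, the hypotheses on $\HH$ cannot be moved to $\HH'$, which is now closed, compactly generated and transitive.
\end{exmp}

\begin{exmp}\label{ex:SU2}
Let $\HH$ be generated by the action of $\operatorname{SU}(2)$ on $\C^2$. The field $X(v)=iv$ is tangent to the orbits. It is not a combination of fields of $\fg=\mathfrak{su}(2)$ with $C^\infty$ coefficients, since its linear part at $0$ is not in $\mathfrak{su}(2)$. So the generation property used in the proof of \cite[Lemma~17.27]{AM} can fail. Lemma~\ref{l:bounded} takes its place.
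\end{exmp}

\section{Open problems}\label{s:problems}

\begin{prob}
Characterize the complete Riemannian pseudogroups $\HH$ such that all morphisms from $\HH$ to complete Riemannian pseudogroups are uniform. Example~\ref{ex:dyadic} depends on the fact that $\Z[\frac12]$ is dense in $\R$ while its finitely generated subgroups are discrete.
\end{prob}

\begin{prob}
Is every morphism between complete Riemannian pseudogroups homotopic to a uniform one? This bears on the approximation and invariance results for arbitrary morphisms in \cite[Sections~27 and~29]{AM}, whose proofs use the general statement. Those results are neither proved nor disproved here.
\end{prob}

\end{document}
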